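\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}\newcommand{\C}{\mathcal C}\newcommand{\NN}{\mathcal N}
\newcommand{\I}{\mathcal I}\newcommand{\EE}{\mathcal E}\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}\newcommand{\dt}{\partial_t}\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\wick}[1]{{:}#1{:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
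\numberwithin{equation}{section}

\title[Joint small-mass and mean-field limit]{The joint Smoluchowski-Kramers and mean-field limit of the hyperbolic $O(N)$ linear sigma model: sharp rates, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czernik, Liu and Liu proved that the small-mass limit $\eps\to0$ and the mean-field limit $N\to\infty$ of the hyperbolic $O(N)$ linear sigma model on $\T^2$ can be taken successively, in either order, on bounded time intervals. We show that they can be taken simultaneously, with no relation between $\eps$ and $N$, and uniformly over all time windows of unit length. Square integrable initial data of regularity $\frac12$ suffice. For independent data with four moments, the error in $H^{-\sigma}$ is of order $\eps^\sigma+N^{-1/2}$ in probability if $0<\sigma<1$, and of order $\eps\sqrt{\log(1/\eps)}+N^{-1/2}$ if $\sigma\ge1$. Neither term can be improved.
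\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and its two limits}

Let $\T^2=(\R/2\pi\Z)^2$ and $L_\eps=\eps^2\dt^2+\dt+1-\Delta$, $0\le\eps\le1$. This paper concerns the renormalized system
\begin{equation}\label{sys}
L_\eps u_\eps^{N,j}=-\frac1N\sum_{k=1}^N\wick{(u_\eps^{N,k})^2u_\eps^{N,j}}+\sqrt2\,\xi^j,\qquad j=1,\dots,N,
\end{equation}
driven by independent space-time white noises, and its mean-field counterpart
\begin{equation}\label{mf}
L_\eps u^j_\eps=-\E\big[(u_\eps^j)^2-(\Psi_\eps^j)^2\big]u_\eps^j+\sqrt2\,\xi^j .
\end{equation}
Here $\Psi^j_\eps$ solves $L_\eps\Psi_\eps^j=\sqrt2\,\xi^j$ with zero data. The system \eqref{sys} is the hyperbolic $O(N)$ linear sigma model when $\eps>0$, and the parabolic one when $\eps=0$.

The limit $N\to\infty$ was obtained for $\eps=0$ by Shen, Smith, Zhu and Zhu \cite{SSZZ}. For $\eps=1$ it was obtained by Liu, Liu and Oh \cite{LLO}, building on the scalar theory of \cite{GKO,GKOT}. The latter authors also prove the rate $N^{-1/2}$, for short times under a sixth moment assumption, and on bounded intervals at Gibbs equilibrium. Invariant measures of the mean-field equations are studied in \cite{SSZZ,Cz}.

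The limit $\eps\to0$ is the Smoluchowski-Kramers approximation. For equations that need no renormalization, see \cite{CF} for convergence, \cite{BL} for rates, and \cite{Ng} for long-time statistics. For the renormalized scalar equation, see \cite{FHI,Zine}.

The closest work is that of Czernik, Liu and Liu \cite[Theorems 1.3 and 1.5]{CLL}. For data in $\HH^s=H^s\times H^{s-1}$, $\frac45<s<1$, with a fourth moment on the initial position, they show that both iterated limits of $u_\eps^{N,j}$ equal the solution $u_0^j$ of \eqref{mf} with $\eps=0$, on bounded time intervals. In each of their four limits the other parameter is fixed, so their theorems do not give the joint limit. We prove the joint limit, uniformly in time, and find its rate.

\subsection{Main results on convergence of dynamics}

As in \cite{DPD,CLL}, we write $u^{N,j}_\eps=\Psi_\eps^j+v_\eps^{N,j}$ and $u_\eps^j=\Psi_\eps^j+v_\eps^j$. The remainders solve \eqref{veq} below. They are sought in $C_tH^{1/2}$ and in $L^2(\Omega;C_tH^{1/2})$, respectively. Uniqueness holds in these classes, so our solutions are those of \cite{CLL} whenever the latter are defined. The initial velocity is ignored if $\eps=0$. If a solution does not exist on an interval, its norms there are taken to be $+\infty$.

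Put $J_T=[T,T+1]$. For a random variable $F\ge0$ depending on $N$, $\eps$ and $T$, we write $F=O_\PP(a)$ if for each $\eta>0$ there are $C,N_0$ such that
\[
\PP(F>Ca)\le\eta\qquad\text{for all }N\ge N_0,\quad 0\le\eps\le\eps_0,\quad T\ge0,
\]
with $\eps_0$ as in Theorem \ref{T1}. We write $F=o_\PP(1)$ if $F\to0$ in probability as $N\to\infty$, with the same uniformity.

Fix $j$. Our assumption on the data is the following.

\smallskip\noindent
\textbf{(A)} The data $\vec a^{\,k}\in L^2(\Omega;\HH^{1/2})$, $k\ge1$, of \eqref{mf} are i.i.d.\ and independent of the noises. The data $\vec a^{\,N,k}$ of \eqref{sys} are random elements of $\HH^{1/2}$, and for some deterministic $\delta_N\to0$,
\[
\|\vec a^{\,N,j}-\vec a^{\,j}\|_{\HH^{1/2}}+\Big(\frac1N\sum_{k=1}^N\|\vec a^{\,N,k}-\vec a^{\,k}\|^2_{\HH^{1/2}}\Big)^{1/2}=O_\PP(\delta_N).
\]
Such a sequence $\delta_N$ exists exactly when the left side tends to zero in probability, as is assumed in \cite[Theorem 1.5]{CLL}. Set
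\[
A_k=1+\|\vec a^{\,k}\|_{\HH^{1/2}},\qquad \kappa_N^2=\E\big[A_1^2\min(1,A_1^2/N)\big].
\]
Then $N^{-1/2}\le\kappa_N\to0$, and $\kappa_N\les N^{-1/2}$ if $\E A_1^4<\infty$. Finally, let $\varrho_\sigma(0)=0$ and
\[
\varrho_\sigma(\eps)=\begin{cases}\eps^\sigma,&0<\sigma<1,\\ \eps\sqrt{\log(2/\eps)},&\sigma\ge1.\end{cases}
\]

\begin{theorem}[Joint limit, uniformly in time]\label{T1}
Assume \textup{(A)}. There is $\eps_0\in(0,1]$, depending only on $\E A_1^2$, such that the following hold for every $\sigma>0$.

\smallskip\noindent\textup{(i)} For $0\le\eps\le\eps_0$, equation \eqref{mf} has a unique global solution, and
\[
\sup_{T\ge0}\|u^j_\eps-u_0^j\|_{L^2(\Omega;C(J_T;H^{-\sigma}))}\les\varrho_\sigma(\eps).
\]

\noindent\textup{(ii)} The solution of \eqref{sys} is global with probability tending to $1$ as $N\to\infty$, uniformly in $\eps\in[0,\eps_0]$, and
\begin{align}
\|u_\eps^{N,j}-u_\eps^j\|_{C(J_T;H^{1/2})}&=O_\PP(\kappa_N+\delta_N),\label{top}\\
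\|u_\eps^{N,j}-u_0^{N,j}\|_{C(J_T;H^{-\sigma})}&=O_\PP(\varrho_\sigma(\eps)).\label{left}
\end{align}

\noindent\textup{(iii)} Consequently,
\[
\|u_\eps^{N,j}-u_0^j\|_{C(J_T;H^{-\sigma})}=O_\PP\big(\varrho_\sigma(\eps)+\kappa_N+\delta_N\big).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T2}
Assume \textup{(A)} and let $\sigma>0$. There is $c>0$ with the following properties.

\smallskip\noindent\textup{(i)} As $\eps\to0$ and $N\to\infty$ in any manner,
\[
\inf_{T\ge0}\PP\big(\|u_\eps^{N,j}-u_0^j\|_{C(J_T;H^{-\sigma})}\ge c\varrho_\sigma(\eps)\big)\longrightarrow1 .
\]
The same is true of $u^{N,j}_\eps-u_0^{N,j}$ and of $u_\eps^j-u_0^j$.

\smallskip\noindent\textup{(ii)} If all initial data vanish, then for all small $\eps\ge0$ and all large $N$,
\[
\PP\big(\|u_\eps^{N,j}-u_0^j\|_{C([0,1];H^{-\sigma})}\ge c(\varrho_\sigma(\eps)+N^{-1/2})\big)\ge c .
\]
\end{theorem}

On bounded time intervals, and at the regularity used in \cite{CLL}, each limit is uniform over the entire range of the other parameter.

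\begin{theorem}[Bounded time intervals]\label{T3}
Assume \textup{(A)}, with $\vec a^{\,k}\in L^2(\Omega;\HH^s)$ and $\vec a^{\,N,k}\in\HH^s$ for some $\frac45<s<1$. Given $T,\sigma,\eta>0$, there are $C,N_0$ and $\eps_1>0$ such that
\begin{align*}
\PP\big(\|u_\eps^{N,j}-u_\eps^j\|_{C([0,T];H^{1/2})}>C(\kappa_N+\delta_N)\big)&\le\eta&&\text{for all }0\le\eps\le1,\ N\ge N_0,\\
\PP\big(\|u_\eps^{N,j}-u_0^{N,j}\|_{C([0,T];H^{-\sigma})}>C\varrho_\sigma(\eps)\big)&\le\eta&&\text{for all }N\ge j,\ \eps\le\eps_1 .
\end{align*}
\end{theorem}

Let us describe the proof of Theorem \ref{T1}. An a priori bound for \eqref{sys} that is uniform in $\eps$ is not provided by the $I$-method; see \cite[Remark 1.4]{CLL}. We avoid the need for one by approximating $v^N_\eps$ by the sum of two known global objects. The first consists of $N$ independent mean-field remainders, which decay exponentially. The second is the remainder of the Gibbs dynamics, which has size $N^{-1/2}$ at each time. Their sum solves the equation up to an error that is both small and exponentially decaying. The linearized flow around it need not contract at every time, but the maximal ergodic theorem shows that it contracts on average. The sharp rate in $\eps$ comes from measuring the error of the linear propagators in $L^2_tH^{1/2}$, where it is $O(\eps)$ with no loss of derivatives.

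Several ingredients come from earlier work. The use of an invariant measure for global control goes back to Bourgain \cite{Bour}. Contraction on average is the usual mechanism behind synchronization by noise \cite{FGS}. The $L^2$ energy method for the mean-field heat equation and the use of conditional independence are from \cite{SSZZ}. That Nelson's estimate \cite{Nel} is uniform in $N$ is shown by Delgadino and Smith \cite[Section 2]{DS}.

\begin{remark}
We do not obtain estimates uniform in time for $\eps_0<\eps\le1$ or for small $N$. We also do not obtain moment bounds for \eqref{sys}, and we do not treat data below $\HH^{1/2}$. The long-time argument uses the numerical bound \eqref{cstar}, and hence the values of the mass, the coupling and the period in \eqref{sys}. These values are those of \cite{CLL}.
\end{remark}

\section{Function spaces and preliminary lemmas}

Fourier coefficients refer to the orthonormal basis $(2\pi)^{-1}e^{in\cdot x}$. We write $\jb n=(1+|n|^2)^{1/2}$ and $\C^\alpha=B^\alpha_{\infty,\infty}$, and we fix $\gamma=\frac1{100}$. Implicit constants may depend on $\sigma$, on the order of a moment, and on $\E A_1^2$. They do not depend on $\eps$, $N$ or time.

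\subsection{A common formulation}

We treat \eqref{sys} and \eqref{mf} together, by labelling components with a probability space $(S,\nu)$.

For $N<\infty$, let $\nu$ be the uniform measure on $S=\{1,\dots,N\}$, and put
\[
X^{ik}=\wick{\Psi^i\Psi^k},\qquad Y=\frac1N\sum_k\wick{(\Psi^k)^2},\qquad Z^i=\frac1N\sum_k\wick{(\Psi^k)^2\Psi^i}.
\]
Wick products are the limits, as the frequency cutoff is removed, of the projections of the products onto the top Wiener chaos. To follow the $j$th component, we use the measure $\bar\nu=\nu+\theta^2\delta_j$, where $0<\theta\le1$ and $\delta_j$ is here the Dirac mass at $j$.

For $N=\infty$, let $(S,\nu)=(\Omega,\PP)$ and $\bar\nu=\nu$, so that a random field is a family labelled by $\omega$. Put $X^{\omega\omega'}=\Psi(\omega)\Psi(\omega')$ and $Y=Z=0$.

In both cases we write $\Xi_\eps=(\Psi,X,Y,Z)$ for the objects built from $\Psi=\Psi_\eps$. The equation for the remainder is
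\begin{equation}\label{veq}
\begin{gathered}
L_\eps v=-\NN(\Xi_\eps,v),\\
\NN(\Xi,v)^i=Z^i+Yv^i+\int_S\big(2X^{ik}v^k+2\Psi^kv^kv^i+(v^k)^2\Psi^i+(v^k)^2v^i\big)\,\nu(dk).
\end{gathered}
\end{equation}
We use the norms $\|f\|_r=\|f\|_{L^2(\bar\nu;H^r)}$ and
\[
[\Xi]_\alpha=\|\Psi\|_{L^2(\bar\nu;\C^{-\alpha})}+\|X\|_{L^2(\bar\nu\otimes\nu;\C^{-\alpha})}+\|Y\|_{\C^{-\alpha}},\qquad[\Xi]=[\Xi]_{1/4}.
\]
For $0<T\le\infty$ we also set
\[
\|f\|_{\YY^r_T}=\|e^{\gamma t}f\|_{L^2(\bar\nu;L^2([0,T];H^r))},\qquad
\|f\|_{\XX_T}=\|f\|_{\YY_T^{1/2}}+\|e^{\gamma t}f\|_{L^2(\bar\nu;L^\infty([0,T];H^{-1/2}))}.
\]
The norm $\|\vec a\|$ of a family of initial data is taken in $L^2(\bar\nu;\HH^{1/2})$.

\subsection{Convergence of linear propagators}

Write $\lambda=\jb n^2$. For a Fourier mode $q=\ft w(t,n)$, put
\[
\EE_n=\eps^2|q'|^2+(\lambda+\tfrac12)|q|^2+\eps^2\operatorname{Re}(\bar qq').
\]
Let $\EE(w)=\int\sum_n\jb n^{-1}\EE_n\,d\bar\nu$ and $\DD(w)=\|\dt w\|_{-1/2}^2+\|w\|_{1/2}^2$. Then
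\[
\|w\|_{1/2}^2+\tfrac12\eps^2\|\dt w\|_{-1/2}^2\le\EE\le2\|w\|_{1/2}^2+2\eps^2\|\dt w\|^2_{-1/2}\le2\DD .
\]

\begin{lemma}\label{L:energy}
Let $L_\eps w=f$, where $\|f\|_{-1/2}\le(\frac13+\beta)\|w\|_{1/2}+g$ for some $\beta,g\ge0$ in $L^2_{\rm loc}$. Then $\EE'+\frac18\DD\le20\beta^2\EE+20g^2$. In particular, for $0\le\mu\le\frac1{16}$,
\begin{equation}\label{gron}
\EE(t)\le e^{-\mu t+20\int_0^t\beta^2}\EE(0)+20\int_0^te^{-\mu(t-\tau)+20\int_\tau^t\beta^2}g(\tau)^2\,d\tau .
\end{equation}
The same holds for each single component.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{mode}
\EE_n'=-(2-\eps^2)|q'|^2-\lambda|q|^2+\operatorname{Re}\big(\overline{\ft f}\,(2q'+q)\big).
\end{equation}
Hence $\EE'\le-\DD+\sqrt5\,\|f\|_{-1/2}\DD^{1/2}$. Since $\sqrt5/3<3/4$, this is at most
\[
-\tfrac14\DD+\sqrt5(\beta\EE^{1/2}+g)\DD^{1/2}\le-\tfrac18\DD+10(\beta\EE^{1/2}+g)^2 .\qedhere
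\]
\end{proof}

Let $G_\eps(t,n)$ be the fundamental solution of $L_\eps$, extended by zero to $t<0$. Its Laplace transform is $1/p_\eps(\zeta)$, where $p_\eps=\eps^2\zeta^2+\zeta+\lambda$. Let $\I_\eps f=G_\eps*f$ be the Duhamel operator, and let $P_\eps\vec a$ be the free solution with data $\vec a=(a_0,a_1)$.

\begin{lemma}\label{L:lin}
\textup{(i)} We have $2\|G_\eps\|_{L^2_t}^2=\jb n^{-2}$, $\|G_\eps(\cdot+\tau)-G_\eps\|_{L^2(\R)}^2\le|\tau|$ and $\|G_\eps-G_0\|_{L^2_t}\les\eps$. Convolution with $G_\eps-G_0$ has norm $\les\eps\jb n^{-1}$ on $L^2_t$.

\noindent\textup{(ii)} Uniformly in $T\le\infty$,
\begin{gather*}
\|(P_\eps-P_0)\vec a\|_{\XX_T}\les\eps\|\vec a\|,\qquad\|(\I_\eps-\I_0)f\|_{\XX_T}\les\eps\|f\|_{\YY_T^{-1/2}},\\
\|\I_0f\|_{\XX_T}\les\|f\|_{\YY_T^{-3/2}},\qquad\|P_0\vec a+\I_0f\|_{\YY_T^{3/2}}\les\|\vec a\|+\|f\|_{\YY_T^{-1/2}}.
\end{gather*}
\end{lemma}

\begin{proof}
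The first two claims follow from Plancherel's theorem and $|p_\eps(i\omega)|\ge|\omega|$.

The roots of $p_\eps$ have real part at most $-\frac12$. On the lines $\operatorname{Re}\zeta\in\{0,-\gamma\}$ we have $|p_\eps|\gtrsim|\zeta|$ and $|p_0|\sim\lambda+|\zeta|$. If $\eps|\zeta|>2\jb n$, we also have $|p_\eps|\gtrsim\eps^2|\zeta|^2$. Treating this case and its complement separately, we find
\[
|p_\eps^{-1}-p_0^{-1}|=\frac{\eps^2|\zeta|^2}{|p_\eps p_0|}\les\min\big(\eps^2,|\zeta|^{-1},\eps\jb n^{-1}\big).
\]
The first two entries bound the $L^2$ norm on the line by $C\eps$, and the third bounds the supremum. This proves the rest of (i) and the estimate on $\I_\eps-\I_0$. The last two estimates in (ii) follow in the same way from $|p_0|\sim\lambda+|\zeta|$.

For $\eps>0$, applying \eqref{mode} to $G_\eps$, for which $\EE_n(0)=\eps^{-2}$, gives
\[
\|e^{\gamma t}\dt G_\eps\|_{L^2_t}+\jb n\|e^{\gamma t}G_\eps\|_{L_t^2\cap L_t^\infty}\les\eps^{-1}.
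\]
Comparing Laplace transforms, we have
\[
(P_\eps-P_0)\vec a=\eps^2\lambda(\dt G_\eps*G_0)a_0+\eps^2G_\eps a_1 .
\]
Since $\|e^{\gamma t}G_0\|_{L^1_t}\les\lambda^{-1}$ and $\|e^{\gamma t}G_0\|_{L_t^2}\les\lambda^{-1/2}$, Young's inequality completes the proof.
\end{proof}

\subsection{On the stochastic convolution}

Enlarge the probability space by independent pairs $\phi^k=(\phi_0^k,\phi_1^k)$, independent of everything else. Here $\phi_0^k$ is a Gaussian free field with covariance $(1-\Delta)^{-1}$, and $\phi_1^k$ is an independent spatial white noise. Then
\[
\Phi^k_\eps=\Psi^k_\eps+P_\eps(\phi_0^k,\eps^{-1}\phi_1^k)
\]
is a stationary process, and $\Phi^k_\eps(t)$ has the law of $\phi_0^k$. For $N<\infty$, let $\Xi_\eps^*=(\Phi_\eps,X^*,Y^*,Z^*)$ be the objects built from $\Phi_\eps$.

\begin{lemma}\label{L:sto}
The following bounds hold in $L^p(\Omega)$ for every $p<\infty$, uniformly in $t,T,\eps,\theta$ and $N\le\infty$.
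\begin{enumerate}
\item[(i)] $\sup_{J_T}([\Xi_\eps]+\|Z_\eps\|_{-1/2})\les1$ and $\|Y_\eps(t)\|_{\C^{-1/4}}+\|Z_\eps(t)\|_{-1/4}\les N^{-1/2}$. The same holds for $\Xi^*_\eps$.
\item[(ii)] $[\Xi_\eps^*(t)-\Xi_\eps(t)]+N^{1/2}\|Z_\eps^*(t)-Z_\eps(t)\|_{-1/2}\les e^{-t/4}$.
\item[(iii)] $[\Xi_\eps(t)-\Xi_0(t)]_{9/8}\les\varrho_1(\eps)$.
\item[(iv)] $\Theta=\I_0(Z_\eps-Z_0)$ satisfies $\|\Theta^i(t)\|_{H^{1/2}}+\|\Theta^i\|_{C(J_T;H^{-1/2})}\les\eps$.
\item[(v)] $\|\Psi_\eps^j-\Psi_0^j\|_{C(J_T;H^{-\sigma})}\les\varrho_\sigma(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard criterion \cite[Proposition 3.6]{MWX}. Let $\Upsilon$ be a spatially homogeneous field in a fixed Wiener chaos, with $\E|\ft\Upsilon(t,n)|^2\le B^2\jb n^{2a-2}$. Then $\|\Upsilon(t)\|_{L^p(\Omega;\C^{-\alpha})}\les B$ for $\alpha>a$. If the time increments obey the same bound with an additional positive power of $|t-t'|$, the conclusion also holds for the supremum over $J_T$.

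Let $d$ denote a component of $\Psi_\eps-\Psi_0$. By Lemma \ref{L:lin}, the modes of $\Psi_\eps$ and $\Phi_\eps$ have variance at most $\jb n^{-2}$, and their increments have variance at most $2|t-t'|$. The same lemma and \eqref{mode} give
\begin{equation}\label{var}
\E|\ft d(t,n)|^2\les\min(\eps^2,\jb n^{-2}),\qquad\E|\ft\Phi_\eps(t,n)-\ft\Psi_\eps(t,n)|^2\les e^{-t/2}\jb n^{-2}.
\end{equation}
The variance of a mode of a Wick product is bounded by a constant times the convolution of the variances of its factors. The $N$ summands of $Y$, $Z^i$ and $Z^{*i}-Z^i$ are orthogonal. These facts give (i) and (ii). They also give (iii), with $a=1$, because the rearrangement inequality yields
\[
\sup_n\sum_k\min(\eps^2,\jb k^{-2})\jb{n-k}^{-2}\les\varrho_1(\eps)^2 .
\]

For (iv), note that $Z^i_\eps-Z^i_0$ is an average of sums of three products $\wick{d\,\psi\,\psi'}$, where $\psi,\psi'$ are components of $\Psi_\eps$ or $\Psi_0$. Symmetrization of kernels is a contraction. So the variance of a linear functional of such a product is at most $3!$ times its value when the three factors are independent. In that case we condition on $\psi,\psi'$. By Lemma \ref{L:lin}(i), the covariance operator of $\ft d(\cdot,n_1)$ on $L^2(\R_+)$ has norm $\les\eps^2\jb{n_1}^{-2}$. Thus, for $f\in L^2(\R_+)$,
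\[
\E\Big|\int f(t)(\ft Z^i_\eps-\ft Z^i_0)(t,n)\,dt\Big|^2\les\eps^2\|f\|_{L^2}^2\sum_{n_1+n_2+n_3=n}\prod_{l=1}^3\jb{n_l}^{-2}\les\eps^2\|f\|^2_{L^2}\jb n^{-3/2}.
\]
Taking $f=G_0(t-\cdot,n)$, and differences of such functions, gives
\[
\E\|\Theta^i(t)\|^2_{H^{1/2}}\les\eps^2,\qquad\E\|\Theta^i(t)-\Theta^i(t')\|^2_{H^{-1/2}}\les\eps^2|t-t'| .
\]
Hypercontractivity and Kolmogorov's criterion now give (iv).

For (v), \eqref{var} shows that $\|d(t)\|_{H^{-\sigma}}$ has mean $\les\varrho_\sigma(\eps)$ and is a $C\eps$-Lipschitz function of the noise. By Gaussian concentration, its maximum over a grid in $J_T$ of mesh $\eps^l$ is $\les_l\varrho_\sigma(\eps)+\eps\sqrt{\log(2/\eps)}\les\varrho_\sigma(\eps)$ in $L^p$. The increment bounds give uniform moments for a H\"older norm of $d\colon J_T\to H^{-\sigma}$. For $l=l(\sigma)$ large, the oscillation between grid points is therefore $O(\eps)$.
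\end{proof}

\subsection{Nonlinear estimates}

For $0<\alpha<r$ and $r\ge\frac12$ we have
\begin{equation}\label{prod}
\begin{aligned}
\|\Upsilon fg\|_{H^{-r}}&\les\|\Upsilon\|_{\C^{-\alpha}}\big(\|f\|_{H^r}\|g\|_{H^{1/2}}+\|f\|_{H^{1/2}}\|g\|_{H^r}\big),\\
\|fg\|_{H^{-1/2}}&\les\|f\|_{L^2}\|g\|_{H^{1/2}},\qquad\|fg\|_{L^2}\les\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}.
\end{aligned}
\end{equation}
The second line follows from $H^{1/2}\subset L^4$. For the first, test against $\varphi\in H^r$ and use $|\jb{\Upsilon,fg\varphi}|\les\|\Upsilon\|_{\C^{-\alpha}}\|fg\varphi\|_{B^r_{1,\infty}}$. Then apply the Leibniz rule, with one factor in $H^r$ and two in $L^4$.

Let $|X|_{\rm op}$ be the norm of $w\mapsto\int X^{\cdot k}w^k\nu(dk)$ from $L^2(\bar\nu;H^{1/2})$ to $L^2(\bar\nu;H^{-1/2})$. By \eqref{prod}, $|X|_{\rm op}\les[\Xi]$. For a large absolute constant $C$, define
\[
\beta(\Xi,h)=\big(2|X|_{\rm op}-\tfrac13\big)_++C\big(\|Y\|_{\C^{-1/4}}+[\Xi]h+h^2\big).
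\]
The estimates \eqref{prod} and the Cauchy-Schwarz inequality in $k$ give, for $h\ge\|v\|_{1/2}+\|v'\|_{1/2}$,
\begin{align}
\|\NN(\Xi,v)-\NN(\Xi,v')\|_{-1/2}&\le\big(\tfrac13+\beta(\Xi,h)\big)\|v-v'\|_{1/2},\label{lip}\\
\|\NN(\Xi,v+v')-\NN(\Xi,v)-\NN(\Xi,v')+Z\|_{-1/2}&\les([\Xi]+h)\|v\|_{1/2}\|v'\|_{1/2},\label{cross}\\
\|\NN(\Xi,v)-\NN(\Xi',v)-(Z-Z')\|_{-r}&\les[\Xi-\Xi']_\alpha(1+\|v\|_{1/2})\|v\|_r .\label{dxi}
\end{align}
Apply Lemma \ref{L:energy} to each component with $\beta=0$. Together with \eqref{lip}, it shows that the Duhamel map of \eqref{veq} is a contraction on a ball of $L^2(\bar\nu;C([0,\tau];H^{1/2}))$ for small $\tau$. Hence \eqref{veq} has a unique maximal solution, which continues as long as $\EE(v)$ stays bounded.

The next lemma explains the constant $\frac13$.

\begin{lemma}\label{L:op}
\textup{(i)} For $f\in L^2(\T^2)$ we have $\E\|f\Psi_\eps(t)\|_{H^{-1/2}}^2\le c_*\|f\|_{L^2}^2$, where
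\begin{equation}\label{cstar}
c_*=(2\pi)^{-2}\sum_{k\in\Z^2}\jb k^{-3}<\tfrac16 .
\end{equation}
The same holds for $\Phi_\eps$. If $N=\infty$, then $\|\E[v\Psi_\eps]\|^2_{L^2}\le c_*\|v\|^2_{1/2}$ and $|X|_{\rm op}\le c_*$.

\noindent\textup{(ii)} As $N\to\infty$ and $\theta\to0$, $\E\,\beta(\Xi_\eps^*(t),0)^2\to0$, uniformly in $\eps$ and $t$.
\end{lemma}

\begin{proof}
(i) By H\"older's inequality in $k$,
\[
\E\|f\Psi\|^2_{H^{-1/2}}\le(2\pi)^{-2}\sum_l|\ft f(l)|^2\sum_k\jb{k+l}^{-1}\jb k^{-2}\le c_*\|f\|_{L^2}^2 .
\]
Poisson summation gives
\[
2\pi c_*=\sum_{l\in\Z^2}e^{-2\pi|l|}\le1+\sum_{r\ge1}8re^{-2\pi r}<1.02,
\]
which proves \eqref{cstar}. The map $v\mapsto\E[v\Psi]$ is the transpose of $f\mapsto f\Psi$, and $X$ acts as their composition. These identities hold with a frequency cutoff and pass to the limit.

(ii) The law of $\Xi_\eps^*(t)$ does not depend on $\eps$ or $t$, and $Y^*$ is handled by Lemma \ref{L:sto}. The weight on the $j$th component adds at most $C\theta\|X^{*j\,\cdot}\|_{L^2(\nu;\C^{-1/4})}$ to the operator norm, so we may take $\theta=0$.

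Let $\Phi_M$ be the restriction of $\Phi$ to $|n|\le M$, and let $\varsigma_M$ be its pointwise variance. Replacing $X^{*ik}$ by $\Phi_M^i\Phi_M^k-\varsigma_M\ind_{i=k}$ changes $|X^*|_{\rm op}$ by an amount that tends to zero in $L^2(\Omega)$ as $M\to\infty$, uniformly in $N$. Factorizing as in (i), we bound the norm of the truncated operator by
\[
\frac{\varsigma_M}N+\Big\|\frac1N\sum_{i=1}^N\Phi_M^i\jb\nabla^{-1}\Phi^i_M\Big\|_{L^2\to L^2}.
\]
The summands are i.i.d.\ square integrable elements of the separable Banach space of compact operators. Their mean has norm at most $c_*$, by (i). The law of large numbers in $L^2(\Omega)$ and $2c_*<\frac13$ give the claim.
\end{proof}

We shall compare wave and heat solutions through an intermediate function.

\begin{lemma}\label{L:corr}
Let $N\le\infty$, and let $v_0$ solve \eqref{veq} on $[0,T]$ with $\eps=0$ and data $\vec a$. Put
\[
y=P_\eps\vec a-\I_\eps\NN(\Xi_\eps,v_0),\qquad z=y-v_0,
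\]
and $B=\|\vec a\|+\|\NN(\Xi_0,v_0)\|_{\YY^{-1/2}_T}+\|\NN(\Xi_\eps,v_0)\|_{\YY_T^{-1/2}}$. Then
\[
\|z\|_{\XX_T}\les\eps B+\|\Theta\|_{\XX_T}+B^{3/4}\big\|e^{\gamma t/4}[\Xi_\eps-\Xi_0]_{9/8}(1+\|v_0\|_{1/2})\|v_0\|^{1/4}_{1/2}\big\|_{L^8([0,T])}.
\]
If $v_\eps$ solves \eqref{veq} with data $\vec a$, then $w=v_\eps-y$ has zero data, and
\begin{equation}\label{weq}
\|L_\eps w\|_{-1/2}\le\big(\tfrac13+\beta(\Xi_\eps,h)\big)(\|w\|_{1/2}+\|z\|_{1/2})\quad\text{for }h\ge\|v_\eps\|_{1/2}+\|v_0\|_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $F=\NN(\Xi_\eps,v_0)-\NN(\Xi_0,v_0)-(Z_\eps-Z_0)$, we have
\[
z=(P_\eps-P_0)\vec a-(\I_\eps-\I_0)\NN(\Xi_\eps,v_0)-\Theta-\I_0F .
\]
Apply Lemma \ref{L:lin}(ii), and estimate $F$ by \eqref{dxi} with $(\alpha,r)=(\frac98,\frac54)$. Then use $\|v_0\|_{5/4}\le\|v_0\|_{1/2}^{1/4}\|v_0\|_{3/2}^{3/4}$, the bound $\|v_0\|_{\YY_T^{3/2}}\les B$, and H\"older's inequality in time. Finally, \eqref{weq} follows from \eqref{lip}, since $v_\eps-v_0=w+z$.
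\end{proof}

\section{Global well-posedness and decay for the mean-field equations}

In this section $N=\infty$. Equation \eqref{veq} then reads
\[
L_\eps v_\eps=-m_\eps(v_\eps+\Psi_\eps),\qquad m_\eps=\E[v_\eps^2]+2\E[v_\eps\Psi_\eps].
\]
The potential $m_\eps$ is deterministic, and $\|m_\eps\|_{L^2}\les\|v_\eps\|_{1/2}+\|v_\eps\|_{1/2}^2$ by \eqref{prod} and Lemma \ref{L:op}. Picard iteration shows that $v_\eps^k$ is a function of $(\vec a^{\,k},\xi^k)$, the same for all $k$.

\begin{proposition}\label{P:mf}
There is $\eps_0>0$, depending only on $\E A_1^2$, such that for $0\le\eps\le\eps_0$ the solution $v_\eps^k$ is global and
\begin{gather}
\E\sup_{t\ge0}\|v^k_\eps(t)-v^k_0(t)\|_{H^{-1/2}}^2\les\varrho_1(\eps)^2,\label{mfrate}\\
\sup_{t\ge0}e^{\gamma t/2}\|v_\eps^k(t)\|_{H^{1/2}}+\|\dt v_\eps^k\|_{L^2(\R_+;H^{-1/2})}\les A_k+\Gamma_k .\label{path}
\end{gather}
Here $\Gamma_k$ is a function of $\xi^k$ alone, and its moments are bounded uniformly in $\eps$.
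\end{proposition}

\begin{proof}
\emph{Step 1: $\eps=0$.} The local solution lies in $L^2_tH^{3/2}$, so we may test the equation against $v_0$. With $a=\E[v_0^2]$ and $b=\E[v_0\Psi_0]$, this gives
\[
\frac12\frac d{dt}\|v_0\|_0^2+\|v_0\|_1^2+\int_{\T^2}(a+2b)(a+b)\,dx=0 .
\]
We have $(a+2b)(a+b)\ge\frac14a^2-b^2$, and $\|b\|_{L^2}^2\le\frac16\|v_0\|_1^2$ by Lemma \ref{L:op}. Therefore
\[
\frac d{dt}\big(e^t\|v_0\|_0^2\big)+e^t\big(\tfrac23\|v_0\|_1^2+\tfrac12\|a\|_{L^2}^2\big)\le0 .
\]
It follows that $\int e^t\|m_0\|_{L^2}^2\,dt\les1$ over the interval of existence. Now \eqref{gron}, with $\beta=C\|m_0\|_{L^2}$ and $g=\|m_0\|_{L^2}$, shows that $v_0$ is global and that $\|v_0(t)\|_{1/2}\les e^{-t/32}$.

\emph{Step 2: small $\eps$.} We use the notation of Lemma \ref{L:corr}. Since $Z=0$, Step 1 gives $\|\NN(\Xi_\eps,v_0)\|_{-1/2}\les e^{-t/32}$ for all $\eps\in[0,1]$. Hence $\EE(y)\les e^{-2\gamma t}$ by \eqref{gron}, and $\|z\|_{\XX_\infty}\les\varrho_1(\eps)$ by Lemmas \ref{L:corr} and \ref{L:sto}(iii).

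As long as $\|w(t)\|_{1/2}\le e^{-\gamma t}$, we may take $h=Ce^{-\gamma t}$ in \eqref{weq}. Then $\beta\les e^{-\gamma t}$, because $2|X|_{\rm op}<\frac13$. By \eqref{gron},
\[
\EE(w)(t)\les\int_0^te^{-2\gamma(t-\tau)}\|z(\tau)\|_{1/2}^2\,d\tau\les\varrho_1(\eps)^2e^{-2\gamma t}.
\]
For $\eps\le\eps_0$ this strictly improves the assumed bound. By continuity, $v_\eps$ is global and $\|m_\eps(t)\|_{L^2}\les e^{-\gamma t}$. Moreover, \eqref{weq} gives $\int_0^\infty\|L_\eps w\|^2_{-1/2}\,dt\les\varrho_1(\eps)^2$. Applying Lemma \ref{L:energy} for each $\omega$, we get $\E\sup_t\|w\|_{H^{1/2}}^2\les\varrho_1(\eps)^2$. With the bound on $z$, this proves \eqref{mfrate}.

\emph{Step 3: pathwise bounds.} Let $\Gamma_k^2=\int_0^\infty e^{\gamma t}\|m_\eps\Psi^k_\eps\|_{H^{-1/2}}^2\,dt$. The field $m_\eps\Psi_\eps^k$ is Gaussian, so Lemma \ref{L:op}(i) bounds all moments of $\Gamma_k$. Lemma \ref{L:energy}, applied for each $\omega$ with $\beta=C\|m_\eps\|_{L^2}$, $g=\|m_\eps\Psi_\eps^k\|_{H^{-1/2}}$ and $\mu=\gamma$, gives \eqref{path}.
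\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,\textup{(i)}]
Interpolation between \eqref{mfrate} and \eqref{path} bounds $v^j_\eps-v^j_0$ in $L^2(\Omega;C_tH^{-\sigma})$ by a constant times
\begin{equation}\label{interp}
\varrho_1(\eps)^{\min(1,\,\sigma+1/2)}\les\varrho_\sigma(\eps).
\end{equation}
It remains to add Lemma \ref{L:sto}(v).
\end{proof}

\section{The mean-field limit, uniformly in $\eps$ and in time}\label{S:mf}

In this section we prove \eqref{top}. We take $N<\infty$ and $0\le\eps\le\eps_0$, and we let $\theta=\theta_N\in(0,1]$ be an arbitrary sequence tending to zero. The weight is removed at the end by the following observation:
\begin{equation}\label{theta}
\text{if $\theta_NF=O_\PP(a)$ for every such sequence, then $F=O_\PP(a)$.}
\end{equation}
Indeed, otherwise there would be $\eta>0$ and $N_l\uparrow\infty$ such that $\PP(F>l^2a)>\eta$ at $N=N_l$, for suitable $\eps$ and $T$. The choice $\theta_{N_l}=1/l$ would then contradict the hypothesis.

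\subsection{The Gibbs dynamics as a reference solution}

The following proposition is a form of the known invariance of the Gibbs measure \cite{GKOT,SSZZ,LLO,CLL}. Since we need uniform constants, we prove it in Appendix \ref{App}.

\begin{proposition}\label{P:gibbs}
There are probability densities $D_N=D_N(\phi_0^1,\dots,\phi_0^N)$, bounded in $L^2(\PP)$, such that the following holds under $\QQ=D_N\PP$ for every $\eps\in[0,1]$. The equation $L_\eps V_\eps=-\NN(\Xi_\eps^*,V_\eps)$ with zero data has a global solution almost surely. The process $R_\eps=\NN(\Xi^*_\eps,V_\eps)$ is stationary, and $\|R_\eps(t)\|_{-1/2}\les N^{-1/2}$ in $L^p(\QQ)$ for all $p<\infty$.
\end{proposition}

In Sections \ref{S:mf} and \ref{S:sk} we work under $\QQ$, and $O_\PP$, $o_\PP$ refer to this measure. The joint law of the data and the noises is unchanged, so it suffices to prove \eqref{top} and \eqref{left} under $\QQ$. By the Cauchy-Schwarz inequality, the bounds of Lemma \ref{L:sto} remain valid, and so do all $O_\PP$ and $o_\PP$ bounds proved under $\PP$. By \eqref{gron} and Jensen's inequality,
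\begin{equation}\label{Vbd}
\|V_\eps(t)\|_{1/2}^4\les\int_0^te^{-(t-\tau)/16}\|R_\eps(\tau)\|_{-1/2}^4\,d\tau,\qquad\Big\|\sup_{J_T}\|V_\eps\|_{1/2}\Big\|_{L^p(\QQ)}\les N^{-1/2}.
\end{equation}

The next lemma gives contraction on average.

\begin{lemma}\label{L:avg}
Let $K=O_\PP(1)$ be nonnegative, and put
\[
h=Ke^{-\gamma t/8}+2\|V_\eps\|_{1/2}+2\|V_0\|_{1/2},\qquad\beta=\beta(\Xi_\eps,h).
\]
There are $K_1=O_\PP(1)$ and $K_2=o_\PP(1)$ such that
\[
\int_I\beta^2\,dt\le K_1+K_2|I|\qquad\text{for all bounded intervals $I$ with }J_T\subset I\subset\R_+ .
\]
\end{lemma}

\begin{proof}
For $f\ge0$, let $\MM f$ be the supremum of the averages of $f$ over these intervals. If $f$ is stationary, the maximal ergodic theorem, applied forward and backward from $T$, shows that $\MM f>a$ has probability at most $Ca^{-1}\E f(0)$. Also, for every $f\ge0$ and $c>0$,
\[
\MM\Big(\int_0^te^{-c(t-\tau)}f(\tau)\,d\tau\Big)\les_c\MM f,
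\]
because the integral of $f$ over $(I-r)\cap\R_+$ is at most $(|I|+r)\MM f$.

Put $W=\|V_\eps\|_{1/2}+\|V_0\|_{1/2}$. These two facts, Proposition \ref{P:gibbs} and \eqref{Vbd} give $\MM(W^4)=O_\PP(N^{-2})$. The process $\Xi_\eps^*$ is stationary under $\PP$. Hence Lemmas \ref{L:sto} and \ref{L:op}(ii) give $\MM([\Xi^*_\eps]^4)=O_\PP(1)$ and $\MM(\beta(\Xi^*_\eps,0)^2)=o_\PP(1)$. Now
\[
\beta^2\les\Big\{\beta(\Xi_\eps^*,0)^2+[\Xi_\eps^*]^2W^2+W^4\Big\}+[\Xi_\eps-\Xi_\eps^*]^2(1+W)^2+(1+K)^4e^{-\gamma t/4}(1+[\Xi_\eps]^2).
\]
The expression in braces has maximal average $o_\PP(1)$, by the Cauchy-Schwarz inequality. The other two terms have integral $O_\PP(1)$ over $\R_+$, by Lemma \ref{L:sto} and \eqref{Vbd}.
\end{proof}

\subsection{Proof of the convergence}

Let $\bar v=(v_\eps^1,\dots,v_\eps^N)$ be the vector of mean-field remainders. By \eqref{path},
\begin{equation}\label{vbar}
\sup_{t\ge0}e^{\gamma t/2}\|\bar v(t)\|_{1/2}=O_\PP(1).
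\end{equation}

\begin{lemma}\label{L:lln}
The function $F_1=m_\eps(\bar v+\Psi_\eps)-\NN(\Xi_\eps,\bar v)+Z_\eps$ satisfies
\[
\int_0^\infty e^{\gamma t/2}\|F_1\|_{-1/2}^2\,dt=O_\PP(\kappa_N^2).
\]
\end{lemma}

\begin{proof}
Write $\NN(\Xi_\eps,\bar v)^i-Z^i=N^{-1}\sum_k\Sigma^{ik}$, where
\[
\Sigma^{ik}=X^{kk}v^i+2X^{ik}v^k+2\Psi^kv^kv^i+(v^k)^2\Psi^i+(v^k)^2v^i .
\]
Given $(\vec a^{\,i},\xi^i)$, the terms with $k\ne i$ are independent and have mean $m_\eps(v^i+\Psi^i)$. By \eqref{prod} and \eqref{path},
\[
\|\Sigma^{ik}(t)\|_{H^{-1/2}}\le e^{-\gamma t/2}\Lambda^{ik}(t)A_k^2A_i,
\]
where $\Lambda^{ik}(t)$ depends only on the noises and has bounded moments.

Outside an event of probability at most $N\PP(A_1^2>N)\le\kappa_N^2$, we may replace each $\Sigma^{ik}$ by $\Sigma^{ik}\ind_{A_k^2\le N}$. After this replacement, the second moment of $e^{\gamma t/2}\|F_1^i(t)\|_{H^{-1/2}}$ is bounded by a constant times
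\[
N^{-1}\E\big[A_1^4\ind_{A_1^2\le N}\big]+\big(\E\big[A_1^2\ind_{A_1^2>N}\big]\big)^2+N^{-2}\big(1+\E\big[A_1^6\ind_{A_1^2\le N}\big]\big)\les\kappa_N^2 .
\]
The three terms come from the conditional variance, from the bias due to truncation, and from $k=i$. Integrating in $i$ and $t$ gives the claim.
\end{proof}

\begin{proposition}\label{P:N}
With probability tending to $1$, uniformly in $\eps\le\eps_0$, the solution $v^N_\eps$ is global. Moreover,
\[
\sup_{t\ge0}e^{\gamma t/8}\|v_\eps^N(t)-\bar v(t)-V_\eps(t)\|_{1/2}=O_\PP(\kappa_N+\delta_N).
\]
\end{proposition}

\begin{proof}
We drop the subscript $\eps$. The difference $w=v^N-\bar v-V$ has $\EE(w)(0)=O_\PP(\delta_N^2)$ and solves
\[
L_\eps w=-\big(\NN(\Xi,v^N)-\NN(\Xi,\bar v+V)\big)+F,\qquad F=F_1+F_2+F_3,
\]
where
\[
F_2=\NN(\Xi^*,V)-\NN(\Xi,V),\qquad F_3=\NN(\Xi,\bar v)+\NN(\Xi,V)-Z-\NN(\Xi,\bar v+V).
\]
By \eqref{dxi}, Lemma \ref{L:sto}(ii) and \eqref{Vbd}, the second moment of $\|F_2(t)\|_{-1/2}$ is $\les N^{-1}e^{-t/2}$. By \eqref{cross} and \eqref{vbar},
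\[
\|F_3\|_{-1/2}\le O_\PP(1)\,e^{-\gamma t/2}\|V\|_{1/2}\big(1+[\Xi]+\|V\|_{1/2}\big),
\]
where the factor $O_\PP(1)$ does not depend on $t$. Together with Lemma \ref{L:lln}, these bounds give
\[
\int_0^\infty e^{\gamma t/2}\|F\|_{-1/2}^2\,dt=O_\PP(\kappa_N^2).
\]

Choose $K=O_\PP(1)$ such that $2\|\bar v\|_{1/2}+e^{-\gamma t/8}\le Ke^{-\gamma t/8}$, and let $h,\beta$ be as in Lemma \ref{L:avg}. That lemma, with $T=0$, shows that with probability tending to $1$,
\[
20\int_0^t\beta^2\le O_\PP(1)+\tfrac14\gamma t\qquad\text{for all }t\ge0 .
\]
As long as $\|w\|_{1/2}\le e^{-\gamma t/8}$, we have $\|v^N\|_{1/2}+\|\bar v+V\|_{1/2}\le h$. Then \eqref{lip} and \eqref{gron} with $\mu=\gamma/2$ give
\[
\EE(w)(t)\le e^{-\gamma t/2+20\int_0^t\beta^2}\Big(\EE(w)(0)+20\int_0^\infty e^{\gamma\tau/2}\|F\|^2_{-1/2}\,d\tau\Big)\le K_3\,e^{-\gamma t/4},
\]
where $K_3=O_\PP((\kappa_N+\delta_N)^2)$ does not depend on $t$. The event $K_3<1$ has probability tending to $1$. On it, a continuity argument shows that the solution is global and that the bound holds for all $t$.
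\end{proof}

Since $\theta\|f^j\|_{H^r}\le\|f\|_r$, the estimate \eqref{top} follows from Proposition \ref{P:N}, \eqref{Vbd} and \eqref{theta}.

\section{The Smoluchowski-Kramers approximation, uniformly in $N$ and in time}\label{S:sk}

We now complete the proofs of Theorems \ref{T1} and \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T1}\,\textup{(ii)} and \textup{(iii)}]
By Proposition \ref{P:N} and \eqref{vbar}, with probability tending to $1$ both $v^N_\eps$ and $v_0^N$ are global, and $\|v^N_\eps\|_{1/2}+\|v_0^N\|_{1/2}\le h$ for a function $h$ as in Lemma \ref{L:avg}. We work on this event.

Call a process $f\ge0$ \emph{tempered} if $\sup_{t\le T+1}e^{-c(T-t)}f(t)=O_\PP(1)$ for every $c>0$. Sums and products of tempered processes are tempered. A process is tempered if its suprema over unit intervals have bounded expectations. Hence $h$ and $\beta=\beta(\Xi_\eps,h)$ are tempered. So are the $\|\cdot\|_{-1/2}$ norms of $\NN(\Xi_0,v_0^N)$, $\NN(\Xi_\eps,v_0^N)$ and $\NN(\Xi_\eps,v_\eps^N)$.

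Apply Lemma \ref{L:corr} to $v_0^N$ on $[0,T+1]$. We have $e^{-\gamma T}B=O_\PP(1)$, and Lemma \ref{L:sto}(iv) gives $e^{-\gamma T}\|\Theta\|_{\XX_{T+1}}=O_\PP(\eps)$. By Lemma \ref{L:sto}(iii) and the temperedness of $h$, the $L^8$ norm in Lemma \ref{L:corr} is $O_\PP(e^{\gamma T/4}\varrho_1(\eps))$. Therefore
\[
e^{-\gamma T}\|z\|_{\XX_{T+1}}=O_\PP(\varrho_1(\eps)).
\]
By Lemma \ref{L:avg}, with probability tending to $1$ we have
\[
20\int_\tau^{T+1}\beta^2\le O_\PP(1)+\gamma(T-\tau)\qquad\text{for all }\tau\le T+1 .
\]
Since $\frac1{16}-\gamma>2\gamma$ and $\beta$ is tempered, \eqref{weq} and \eqref{gron} yield
\[
\sup_{J_T}\EE(w)\le O_\PP(1)\int_0^{T+1}e^{-(\frac1{16}-\gamma)(T-\tau)}(1+\beta)^2\|z\|_{1/2}^2\,d\tau=O_\PP(\varrho_1(\eps)^2).
\]
As $v_\eps^N-v_0^N=w+z$, we conclude from \eqref{theta} that
\[
\|v_\eps^{N,j}-v_0^{N,j}\|_{C(J_T;H^{-1/2})}=O_\PP(\varrho_1(\eps)).
\]
Next, Lemma \ref{L:energy} with $\beta=0$ and the tempered function $g=\|\NN(\Xi_\eps,v_\eps^N)\|_{-1/2}$ gives, again by \eqref{theta},
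\begin{equation}\label{tight}
\|v_\eps^{N,j}\|_{C(J_T;H^{1/2})}+\|\dt v_\eps^{N,j}\|_{L^2(J_T;H^{-1/2})}=O_\PP(1).
\end{equation}
Interpolating as in \eqref{interp} and adding Lemma \ref{L:sto}(v), we obtain \eqref{left}. Part (iii) follows from part (i) and \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\theta=1$ and allow constants to depend on $T$. By \cite[Theorem 1.5(i) and Proposition 5.1]{CLL}, the mean-field remainder $v_\eps^k$ is bounded in $L^2(\Omega;C([0,T];H^s))$, uniformly in $0<\eps\le1$. Hence $m_\eps$ is bounded in $C([0,T];L^2)$. Step 3 of Proposition \ref{P:mf} and Lemma \ref{L:lln} therefore hold on $[0,T]$ for all $\eps\in[0,1]$. The difference $w=v_\eps^N-\bar v$ solves
\[
L_\eps w=-\big(\NN(\Xi_\eps,v^N_\eps)-\NN(\Xi_\eps,\bar v)\big)+F_1-Z_\eps,
\]
and $F_1-Z_\eps$ has size $\kappa_N$ in probability in $L^2_tH^{-1/2}$. While $\|w\|_{1/2}\le1$, the function $\beta$ in \eqref{lip} is at most a constant that is bounded in probability. The first estimate follows from \eqref{gron} and continuity.

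For large $N$, the second estimate follows from \eqref{left}. For each of the finitely many remaining $N$, the parabolic remainder $v^N_0$ belongs to $C([0,T];H^s)$ almost surely, by \cite[Proposition 3.1]{CLL}. Lemma \ref{L:corr} then shows that $\|z\|_{\XX_T}/\varrho_1(\eps)$ is bounded in probability, and so is $\sup_t\EE(y)$ by \eqref{gron}. The same continuity argument, now with \eqref{weq}, bounds $\sup_t\|v^N_\eps-y\|_{1/2}/\varrho_1(\eps)$ in probability for small $\eps$. We conclude by \eqref{interp} and Lemma \ref{L:sto}(v).
\end{proof}

\section{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{T2}\,\textup{(i)}]
Each of the three differences has the form $d+\tilde v$, where $d=\Psi_\eps^j-\Psi_0^j$. By \eqref{path} and \eqref{tight},
\[
\|\tilde v\|_{C(J_T;H^{1/2})}+\|\dt\tilde v\|_{L^2(J_T;H^{-1/2})}=O_\PP(1).
\]
The quantity $\eps^2|\dt G_\eps|^2+\lambda|G_\eps|^2$ is nonincreasing, so $|G_\eps(t,n)|\le t/\eps^2$. For $t\le\eps^2/8$ and $\jb n\le2/\eps$ we thus have $|G_\eps|\le\frac18$, while $G_0\ge e^{-1/2}$. Hence
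\begin{equation}\label{low}
\int_0^{\eps^2}|G_\eps-G_0|^2\,dt\gtrsim\eps^2\qquad\text{for }\jb n\le2/\eps .
\end{equation}

Suppose $\sigma<1$, and let $\Pi$ be the projection onto $1/\eps\le\jb n\le2/\eps$. The modes of $\Pi d(T+1)$ are independent up to conjugation. They have variance $\sim\eps^2$, by \eqref{var} and \eqref{low}, and their number is $\sim\eps^{-2}$. By Chebyshev's inequality, $\|\Pi d(T+1)\|_{H^{-\sigma}}\gtrsim\eps^\sigma$ with probability tending to $1$. On the other hand, $\|\Pi\tilde v(T+1)\|_{H^{-\sigma}}=O_\PP(\eps^{\sigma+1/2})$.

Suppose $\sigma\ge1$. Consider the increments of the zero mode over $\lfloor\eps^{-2}\rfloor$ consecutive subintervals of $J_T$ of length $\eps^2$. Given the past, each increment of $\ft d(\cdot,0)$ is Gaussian with variance $\gtrsim\eps^2$, by \eqref{low}. If $c$ and $\eps$ are small, it exceeds $3c\varrho_1(\eps)$ in modulus with conditional probability at least $\eps$. So some increment does so with probability at least $1-(1-\eps)^{\lfloor\eps^{-2}\rfloor}$, which tends to $1$. All increments of the zero mode of $\tilde v$ are at most $\eps\|\dt\tilde v\|_{L^2(J_T;H^{-1/2})}=O_\PP(\eps)$. Since $\eps=o(\varrho_1(\eps))$, the claim follows.
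\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,\textup{(ii)}]
First let $\eps=0$, and take $\theta=1$. The mean-field remainder vanishes, so $u_0^{N,j}-u_0^j$ is the $j$th component of
\[
v=-\I_0Z-\I_0(\NN(\Xi_0,v)-Z).
\]
Fix $0<\tau\le1$. With $q_r$ the heat kernel on $\T^2$, the covariance of $\Psi^j_0$ is
\[
C(t,t',x)=\int_{|t-t'|}^{t+t'}e^{-r}q_r(x)\,dr\ge0 .
\]
It is $\gtrsim1$ for $t,t'\in[\tau/2,\tau]$ and $|x|^2\le\tau$. The covariance of $Z^j$ is $2(N+2)N^{-2}C^3$. Hence the zero mode of $\I_0Z^j(\tau)$ has variance $\gtrsim\tau^3/N$. By hypercontractivity and the Paley-Zygmund inequality, its modulus exceeds $c_0\tau^{3/2}N^{-1/2}$ with probability at least $c_0$, for an absolute $c_0>0$.

By Proposition \ref{P:N}, \eqref{tight} and \eqref{lip}, on $[0,1]$ we have $\|\NN(\Xi_0,v)-Z\|_{-1/2}\le K\|v\|_{1/2}$ with $K=O_\PP(1)$. Since $\E|\ft\Psi_0(t,n)|^2\les t^{1/4}\jb n^{-3/2}$, we also have $\E\|Z(t)\|_{-1/2}^2\les t^{1/4}/N$. Thus \eqref{gron} gives
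\[
\sup_{t\le\tau}\|v(t)\|_{1/2}=O_\PP(\tau^{5/8}N^{-1/2}),
\]
uniformly in $\tau$. The zero mode of $\I_0(\NN(\Xi_0,v)-Z)^j(\tau)$ is therefore $O_\PP(\tau^{13/8}N^{-1/2})$. As $\frac{13}8>\frac32$, a small fixed $\tau$ yields $c_1>0$ such that, for large $N$,
\[
\PP\big(\|u_0^{N,j}-u_0^j\|_{C([0,1];H^{-\sigma})}\ge c_1N^{-1/2}\big)\ge c_1 .
\]

Now let $\eps>0$, and let $C$ be the constant in \eqref{left} for $\eta=c_1/2$. If $C\varrho_\sigma(\eps)\le\frac12c_1N^{-1/2}$, the claim follows from the last display and \eqref{left}. Otherwise $N^{-1/2}\les\varrho_\sigma(\eps)$, and it follows from part (i).
\end{proof}

\appendix
\section{Invariant Gibbs dynamics}\label{App}

\begin{proof}[Proof of Proposition \ref{P:gibbs}]
Let $\Pi_M$ be the projection onto $|n|\le M$, where $M\ge2$. Let $C_M$ be the covariance function of $\Pi_M\phi_0^1$, and $\varsigma_M=C_M(0)\les\log M$. With $\varphi=(\Pi_M\phi_0^k)_{k\le N}$ and $|\cdot|$ the Euclidean norm, the Wick ordered potential is
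\[
W_{N,M}=\frac1{4N}\int_{\T^2}\Big(\big(|\varphi|^2-(N+2)\varsigma_M\big)^2-2(N+2)\varsigma_M^2\Big)dx\ge-C\log^2M .
\]
It lies in the fourth chaos, and for $M'\ge M$,
\[
\E(W_{N,M'}-W_{N,M})^2=\frac{N+2}{2N}\iint(C_{M'}^4-C_M^4)(x-y)\,dx\,dy\les M^{-1}.
\]
Both bounds are uniform in $N$. Nelson's argument \cite{Nel} therefore gives $\sup_{N,M}\E e^{-pW_{N,M}}<\infty$ for every $p<\infty$; see also \cite[Section 2]{DS}. By Jensen's inequality, $\E e^{-W_{N,M}}\ge1$. So the normalized densities $D_{N,M}\propto e^{-W_{N,M}}$ are uniformly bounded in $L^2$, and they converge in $L^1$ to a density $D_N$ as $M\to\infty$.

Let $\Xi^*_M$ be built from $\Pi_M\Phi_\eps$. Let $V_M$ solve $L_\eps V_M=-\Pi_MR_M$ with zero data, where $R_M=\NN(\Xi_M^*,V_M)$. With $U=\Pi_M\Phi_\eps+V_M$, expanding the cubic gives
\[
R_M^i=N^{-1}\big(|U|^2-(N+2)\varsigma_M\big)U^i .
\]
Thus $U$ is a finite-dimensional Langevin diffusion, kinetic if $\eps>0$, with the coercive potential $\frac12\sum_k\|U^k\|_{H^1}^2+W_{N,M}(U)$. It is global, and it is stationary under $D_{N,M}\PP$. Hence $R_M$ is stationary under this measure, and $R_M(0)=Z_M^*(0)$. The Cauchy-Schwarz inequality and the proof of Lemma \ref{L:sto}(i) give
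\[
\|R_M(t)\|_{-1/4}\les N^{-1/2}\quad\text{in }L^p(D_{N,M}\PP),\qquad\text{uniformly in }M,\eps,t .
\]

Fix $N$, $\eps$ and $T$, and let $M\to\infty$. Then $D_{N,M}\PP\to\QQ$ in total variation. By \eqref{gron}, $V_M$ is bounded in $\QQ$-probability in $C([0,T];H^{1/2})$. Moreover,
\[
L_\eps V_M+\NN(\Xi_\eps^*,V_M)=(1-\Pi_M)R_M+\NN(\Xi^*_\eps,V_M)-\NN(\Xi_M^*,V_M).
\]
The right side tends to zero in probability in $L^2([0,T];H^{-1/2})$, by the bound on $R_M$, \eqref{dxi}, and the convergence of the Wick products. By \eqref{lip} and \eqref{gron}, $V_M$ is Cauchy in probability in $C([0,T];H^{1/2})$. Its limit $V_\eps$ solves the required equation, and $R_M\to R_\eps$ in probability in $C([0,T];H^{-1/2})$. Stationarity passes to the limit, and the moment bounds follow from Fatou's lemma.
\end{proof}

\end{document}
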